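# A Short Proof That Flip Distance in Planar Point Sets Is APX-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flip exchanges the diagonal of a convex quadrilateral formed by two triangles of a triangulation. Pilz proved that finding a shortest flip sequence between two triangulations of a planar point set in general position is APX-hard. We give a shorter proof, which also yields his inapproximability bounds. The reduction needs no gadgets for crossings, all of its points lie on explicit parabolas, and its central lower bound comes from examining four points at a time.

## 1 Introduction

Let $S$ be a finite set of points in the plane in general position, that is, with no three on a line. A *triangulation* of $S$ is a maximal set of pairwise non-crossing segments, called edges, with endpoints in $S$. If the two triangles at an edge form a convex quadrilateral, we may *flip* the edge by replacing it with the other diagonal. Any two triangulations are joined by $O(|S|^2)$ flips, as shown by Lawson [8], and the least number needed is their *flip distance*. Hurtado, Noy, and Urrutia [6] used a configuration called the double chain to show that this distance can be quadratic.

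Lubiw and Pathak [9] and Pilz [12] independently proved that computing the flip distance is NP-hard. Pilz proved more: the problem is APX-hard, and it inherits the constant-factor inapproximability of Minimum Vertex Cover. He later adapted his construction to edge-labeled triangulations [13]. NP-hardness is also known for simple polygons [1] and, by recent work of Dorfer [4], for convex polygons.

We reprove both hardness theorems of [12]. The plan of the reduction is Pilz's, and a similar plan appears in [9]. The vertices of a graph are placed in convex position, and every edge receives a double chain. A double chain can be retriangulated quickly only with the help of an endpoint of its edge, and each endpoint is shielded by many edges. We simplify the three laborious parts of carrying out this plan.

* **The lower bound.** In [12], every triangulation of the whole set is mapped to a "local triangulation" of a double chain, and several lemmas show that this map behaves well. We show directly that, without help from an endpoint, every segment between the two chains must be an edge at some time.
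* **Crossings.** We place no points at the crossings of the graph, and any number of its edges may cross in one point. A standard way of inserting an edge by flips replaces the crossing gadgets.
* **Coordinates.** All vertex gadgets consist of consecutive integer points of $y=x^2$. An integrality argument then replaces the construction of circles, circular arcs, and rational approximations in the appendix of [12].

The only results used without proof are the hardness results for Minimum Vertex Cover. Section 2 treats double chains, Section 3 contains the reduction, and a one-paragraph appendix ensures general position.

## 2 Double-Chain Constructions

Fix an integer $N\ge 2$. All points and lines are considered within the slab $1\le x\le N$. Let

$$h(x)=\frac{N^2+x^2}{20N^3},\qquad\text{so that}\qquad 0<h(x)\le\frac1{10N}.$$

Given an affine function $\ell$, we call its graph the *axis*, and the graphs of $\ell+h$ and $\ell-h$ the *upper* and the *lower curve*. A point is *high* if it is on or above the upper curve, and *low* if it is on or below the lower curve. The remaining points form the *tunnel*.

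The line that meets the graph of $h$ at $x_0,x_1\in[1,N]$ (the tangent, if $x_0=x_1$) is the graph of $\bigl(N^2-x_0x_1+(x_0+x_1)x\bigr)/(20N^3)$. This function is positive on $[1,N]$. Together with the strict convexity of $h$, this gives the following fact.

> **(∗)** Every secant and every tangent of the upper curve runs strictly above the axis. The tangent at a point $u$ has all high points other than $u$ strictly above it. The mirror statements hold for the lower curve.

### 2.1 A Single Double Chain

**Definition 1.** A *double chain* $D$ along $\ell$ consists of points $u_1,\dots,u_d$ on the upper curve and points $l_1,\dots,l_d$ on the lower curve, each numbered from left to right, where $d\ge3$.

By (∗), each segment $u_il_j$ lies in the tunnel except for its endpoints. Hence two such segments cross only if their endpoints come in opposite orders on the two curves. In particular, $P=l_1\dots l_d\,u_d\dots u_1$ is a simple polygon that contains all these segments. The union of $P$ and the convex hulls of the two chains is the quadrilateral $Q=l_1l_du_du_1$.

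The *first extreme triangulation* of $P$ uses all segments $u_1l_j$ and $u_il_d$. The *second* uses all segments $u_il_1$ and $u_dl_j$. The following bound is due to [6] when $S=D$. Versions with additional points appear in [9, 12], with different proofs.

**Proposition 1.** *Let $S\supseteq D$ be in general position. Consider a flip sequence on $S$ that starts with a triangulation containing the first extreme triangulation of $P$ and ends with one containing the second. If no edge ever joins a point of $D$ to a point in the tunnel, then the sequence has at least $(d-1)^2$ flips.*

*Proof.* We show that each of the $d^2$ segments $u_il_j$ is an edge at some time. This suffices, since only $2d-1$ of them are edges at the start and a flip creates one edge. The segments with $j=d$ or $j=1$ are edges at the start or at the end. So let $u=u_i$ and $l=l_j$ with $1<j<d$, and suppose that $ul$ is never an edge.

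In every triangulation of the sequence, $u$ has a low neighbor. Indeed, the segment $ul$ starts into a triangle at $u$. Since $l$ is strictly below the tangent at $u$, so is a corner of that triangle. This corner is not high by (∗), and it is not in the tunnel by assumption. In the same way, $l$ has a high neighbor.

We claim that, in any one triangulation, *every low neighbor $a$ of $u$ and every high neighbor $b$ of $l$ lie on opposite sides of the line $ul$.* Otherwise $ul$ is a side of the convex hull of $\{u,l,a,b\}$. The point $b$ is a corner of this hull, because it alone is strictly above the tangent at $u$. Symmetrically, $a$ is a corner. So the hull is a quadrilateral, and its diagonals are either $ub,la$ or $ua,lb$. But $ub$ and $la$ are separated by the axis, while $ua$ and $lb$ are edges of one triangulation. Neither pair crosses, which proves the claim.

Thus all low neighbors of $u$ are on one side of the line $ul$, and all high neighbors of $l$ are on the other. A flip cannot remove both $ua$ and $lb$, so these two sides remain the same throughout the sequence.

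However, $u$ is adjacent to $l_d$ at the start and to $l_1$ at the end. By (∗), $u$ lies above both lines $l_1l$ and $ll_d$. As the lower curve is strictly concave, $l$ lies inside the triangle $ul_1l_d$. Hence the line $ul$ separates $l_1$ from $l_d$, a contradiction. ∎

### 2.2 Using a Point on the Axis

Short flip sequences will come from two standard facts, which we prove for completeness. The first is the degree-increasing argument known from convex polygons [14].

**Lemma 2.** *Let $W$ be a simple polygon with $k$ corners in general position, and suppose that the corner $p$ sees all other corners within $W$. Then at most $k-3$ flips turn any triangulation of $W$ into the fan at $p$, in which all diagonals are incident to $p$.*

*Proof.* Until the fan is reached, some triangle $pab$ has a diagonal $ab$ as a side. Let $abc$ be the other triangle at $ab$. The diagonal $ab$ separates $p$ from $c$ in $W$, so the segment $pc$ crosses it. Hence $ab$ can be flipped, and this increases the number of diagonals at $p$. ∎

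This yields a folklore shortcut for double chains, used in both [9] and [12]. Let $p$ be a point of the axis to the left of $D$. We call the triangle $pl_1u_1$ the *cap* at $p$. By (∗), the cap lies in the tunnel except for $l_1$ and $u_1$. It lies in the part of the tunnel to the left of $l_1u_1$, so it meets $Q$ only in that side. For a point $p$ of the axis to the right of $D$, the cap is $pl_du_d$, and everything is symmetric.

**Corollary 3.** *If a triangulation contains the first extreme triangulation of $P$ and has a cap as a face, then at most $4d-4$ flips replace the first extreme triangulation by the second, with no other net change.*

*Proof.* Say $p$ is to the left of $D$. By (∗), it lies above every line $l_jl_{j+1}$ and below every line $u_iu_{i+1}$. Hence the segments from $p$ to $l_1,\dots,l_d,u_d,\dots,u_1$ have increasing slopes, and $p$ sees all corners of the $(2d+1)$-gon formed by $P$ and the cap. By Lemma 2, both triangulations of this polygon are within $2d-2$ flips of the fan at $p$. ∎

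To create a cap, we insert its sides by flips, a technique familiar from constrained triangulations [5, 15].

**Lemma 4.** *Let $T$ be a triangulation of $S$, and let $p,q\in K\subseteq S$. Suppose that every edge of $T$ that crosses $pq$ has both endpoints in $K$. Then $pq$ can be made an edge by at most $|K|^2$ flips, each of which replaces an edge crossing $pq$ by an edge with both endpoints in $K$.*

*Proof.* Regard $pq$ as horizontal, and call an edge that crosses it an *obstacle*. We process the points of $K$ above the line $pq$ from top to bottom, breaking ties arbitrarily. We maintain that all obstacles have their endpoints in $K$ and that no obstacle is incident to a processed point.

Let $z$ be the current point. As long as there is an obstacle at $z$, choose one, $zy$, with $y$ as low as possible. Let $zyt$ be either triangle at this edge. The segment $pq$ enters the triangle, so $t\in\{p,q\}$, or $zt$ is an obstacle, or $ty$ is an obstacle. In each case, $t$ is an unprocessed point of $K$ that is neither higher than $z$ nor lower than $y$.

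Thus $z$ is a highest and $y$ a lowest corner of the quadrilateral formed by the two triangles. The quadrilateral is therefore convex, and we flip $zy$. The new edge joins two unprocessed points of $K$ other than $z$. So fewer than $|K|$ flips remove all obstacles at $z$.

In the end there are no obstacles, and $pq$ is an edge by maximality. ∎

## 3 The Reduction

We reduce from the following problem, which is APX-hard [11] (see also [2]).

**Problem 1 (Minimum Vertex Cover).** Given a simple graph $G=(V,E)$, find a smallest set $C\subseteq V$ that contains an endpoint of every edge.

Let $V=\{1,\dots,n\}$ and $m=|E|$. We may assume $m\ge1$. Set

$$s=3n+4m,\qquad d=s^2,\qquad w=8md,\qquad N=n(w+2).$$

Since $d\ge24mn\ge16mn+2$, we have

$$m(4s^2+4d)=w\qquad\text{and}\qquad(d-1)^2>d(d-2)\ge2wn.\tag{1}$$

### 3.1 Gadgets

We construct a point set $S$ and two triangulations $T_1$ and $T_2$. The names of the gadgets follow [12].

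#### 3.1.1 Wirings

Take the points $(x,x^2)$ for $x=1,\dots,N$ and split them, from left to right, into $n$ blocks of $w+2$ points. Block $v$ is the *wiring* of the vertex $v$. Its points are named, in order,

$$a_v,\ p_v,\ b_v^1,\ \dots,\ b_v^w,$$

and we write $b_v=b_v^w$.

Both $T_1$ and $T_2$ contain the sides of this convex $N$-gon and, for every $v$, the $w$ *wires* $a_vb_v^1,\dots,a_vb_v^w$. The convex hull of each wiring is thereby triangulated as the fan at $a_v$. What remains of the $N$-gon is the convex polygon $Z=a_1b_1a_2b_2\dots a_nb_n$.

#### 3.1.2 Edge Cores

Let $e=vv'$ be an edge of $G$ with $v<v'$. If $\alpha$ and $\beta$ are the abscissae of $p_v$ and $p_{v'}$, then the line through these two points is the graph of

$$\ell_e(x)=(\alpha+\beta)x-\alpha\beta.$$

Let $g_v$ be the abscissa of $b_v$. The *edge core* $D_e$ is a double chain of $2d$ points along $\ell_e$, with abscissae in

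$$I_v=\Bigl[g_v+\frac1{4N},\ g_v+\frac1{3N}\Bigr].$$

We denote its polygon and its quadrilateral by $P_e$ and $Q_e$.

The set $S$ consists of all wirings and edge cores. Any choice of abscissae that puts $S$ in general position will do, and the appendix gives one in polynomial time.

Let $\Sigma_e$ be the strip of points at vertical distance at most $1/(10N)$ from the axis of $D_e$. It contains $Q_e$ and the tunnel of $D_e$.

**Lemma 5.** *Let $e=vv'$ be an edge of $G$ with $v<v'$.*

1. *The only wiring points in $\Sigma_e$ are $p_v$ and $p_{v'}$.*
2. *$\Sigma_e$ is disjoint from $Q_f$ for every edge $f\ne e$.*
3. *$Q_e$ lies in the interior of $Z$.*

*Proof.* (1) For an integer $x\notin\{\alpha,\beta\}$, the difference $x^2-\ell_e(x)=(x-\alpha)(x-\beta)$ is a nonzero integer.

(2) A point of $Q_f$ has abscissa $g+t$, where $g$ is an integer and $1/(4N)\le t\le1/(3N)$. At this abscissa, $\ell_e-\ell_f$ has the value $A+Bt$, where $A$ and $B$ are integers, not both zero, and $|B|<2N$. Its absolute value is at least $1/3$ if $A\ne0$, and at least $1/(4N)$ if $A=0$. Both bounds exceed $2/(10N)$. The point lies in $\Sigma_f$, so it does not lie in $\Sigma_e$.

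(3) For $g_v<x<g_v+1$, the polygon $Z$ is bounded below by $b_va_{v+1}$ and above by $a_1b_n$. By the formula in the first part, both endpoints of the former side are at least $1$ below the axis, and both endpoints of the latter are at least $1$ above it. ∎

Thus the quadrilaterals $Q_e$ are pairwise disjoint and lie inside $Z$. Moreover, $p_v$ and $p_{v'}$ are the only points of $S$ in the tunnel of $D_e$, and they lie to the left and to the right of $D_e$, respectively.

We add the sides of all $P_e$ and $Q_e$ to both $T_1$ and $T_2$. Every $P_e$ receives its first extreme triangulation in $T_1$ and its second in $T_2$. All other regions are triangulated arbitrarily, in the same way in $T_1$ and $T_2$.

### 3.2 Analysis

**Lemma 6.** *If $G$ has a vertex cover $C$ of size $k$, then at most $2wk+w$ flips transform $T_1$ into $T_2$.*

*Proof.* For every $v\in C$, flip the wiring of $v$ to the fan at $p_v$. By Lemma 2, this takes fewer than $w$ flips per wiring, and it makes $a_vp_vb_v$ a face. Let $K$ consist of the points $a_v,p_v,b_v$ for all $v\in V$ and the corners of all $Q_e$. Then $|K|=s$.

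We now treat the edges $e$ of $G$ one at a time. Choose an endpoint $v\in C$ of $e$, and let $p_vlu$ be the cap of $D_e$ at $p_v$. Let $R$ be the convex polygon $Z\cup a_vp_vb_v$ with the interiors of all quadrilaterals $Q_f$ removed. By Lemma 5, the cap lies in $R$ and contains no points of $S$ besides its corners. The region $R$ is a union of faces of the current triangulation, and all corners of these faces are in $K$. Hence every edge that crosses $p_vu$ or $p_vl$ has both endpoints in $K$.

Use Lemma 4 to insert $p_vu$. All new edges have their endpoints in $K$, so we can use it again to insert $p_vl$. These at most $2s^2$ flips remove only edges that cross $p_vu$ or $p_vl$. They therefore remove neither $p_vu$ nor any edge contained in $Q_e$, and they make the cap a face.

Next, transform $P_e$ by Corollary 3. Then undo the insertion flips in reverse order, which is possible because none of them involves a triangle in $Q_e$. We have spent at most $4s^2+4d$ flips on $e$, and only the triangulation of $P_e$ has changed.

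When all edges have been treated, restore the wirings. This gives $T_2$. By (1), the number of flips is at most $2wk+m(4s^2+4d)=2wk+w$. ∎

**Lemma 7.** *From a sequence of $\delta$ flips that transforms $T_1$ into $T_2$, one can compute in polynomial time a vertex cover of size at most $\delta/(2w)$.*

*Proof.* If $\delta\ge2wn$, return $V$. Otherwise, return the set $C$ of all $v$ such that $p_v$ is at some time adjacent to a point of an edge core. In this case $\delta<(d-1)^2$ by (1). So for every edge $e=vv'$, Proposition 1 shows that some point in the tunnel of $D_e$ is at some time adjacent to a point of $D_e$. That point is $p_v$ or $p_{v'}$. Hence $C$ is a vertex cover.

Each wire of $v$ is a diagonal of the convex $N$-gon that separates $p_v$ from the interior of $Z$. An edge from $p_v$ to an edge core therefore crosses all $w$ wires of $v$. So for $v\in C$, each of these wires is removed by some flip and created by some flip. The two edges of a flip cross, whereas no two wires do, so all these flips are distinct. Thus $\delta\ge2w|C|$. ∎

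Let $k_{\mathrm{opt}}\ge1$ be the size of a minimum vertex cover, and let $\delta_{\mathrm{opt}}$ be the flip distance between $T_1$ and $T_2$. By Lemmas 6 and 7, a flip sequence of length $\delta\le r\,\delta_{\mathrm{opt}}$ yields a vertex cover of size

$$k\le\frac{\delta}{2w}\le r\Bigl(k_{\mathrm{opt}}+\frac12\Bigr).\tag{2}$$

Both the instance and the cover are computed in polynomial time. To have an *AP-reduction* [2], it remains to find a constant $c$ such that $k/k_{\mathrm{opt}}\le1+c(r-1)$ always holds. We take $c=3$. There is nothing to prove if $k=k_{\mathrm{opt}}$. Otherwise $k-k_{\mathrm{opt}}\ge1$, and (2) gives

$$k-k_{\mathrm{opt}}\le2\Bigl(k-k_{\mathrm{opt}}-\frac12\Bigr)\le2(r-1)\Bigl(k_{\mathrm{opt}}+\frac12\Bigr)\le3(r-1)\,k_{\mathrm{opt}}.$$

This proves the main theorem.

**Theorem 8 (Pilz).** *Finding a shortest flip sequence between two triangulations of a planar point set in general position is APX-hard.*

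### 3.3 Bounds on the Performance Ratio

Approximating Minimum Vertex Cover within a constant factor below $10\sqrt5-21\approx1.36$ is NP-hard [3]. Under the Unique Games Conjecture, the same holds for every constant factor below $2$ [7]. Our reduction transfers these bounds without any change of parameters.

**Theorem 9 (Pilz).** *For every $\varepsilon>0$, it is NP-hard to approximate the flip distance within a factor of $10\sqrt5-21-\varepsilon$. Under the Unique Games Conjecture, the same holds for the factor $2-\varepsilon$.*

*Proof.* Suppose that shortest flip sequences can be approximated within a constant factor $r$, and fix $\eta>0$. Given $G$, test all sets of at most $r/(2\eta)$ vertices. Either this finds a minimum vertex cover, or $k_{\mathrm{opt}}>r/(2\eta)$. In the second case, (2) gives a cover of size at most $(r+\eta)k_{\mathrm{opt}}$. Taking $\eta=\varepsilon/2$ proves the claim.

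The argument also applies to algorithms that only output a number $\delta\in[\delta_{\mathrm{opt}},r\delta_{\mathrm{opt}}]$. Then $\delta/(2w)$ lies between $k_{\mathrm{opt}}$ and $r(k_{\mathrm{opt}}+1/2)$, and the results of [3, 7] hold for estimating $k_{\mathrm{opt}}$ as well. ∎

## 4 Conclusion

The APX-hardness of flip distance can be proved with one convex polygon and one thin double chain for each edge of the input graph. As in [12], every constant-factor hardness result for Minimum Vertex Cover carries over. A recent preprint [10] announces that Minimum Vertex Cover is NP-hard to approximate within every constant factor below $2$. Nothing above depends on that result, but it would remove the conjecture from Theorem 9.

## Appendix: Calculation of the Coordinates

As in [12], we obtain general position by choosing among candidate points. Let $M=N+2md$ be the size of $S$. The wiring points lie on a parabola, so no three of them are collinear. We add the points of the edge cores one at a time. For a point that belongs on a given curve over $I_v$, the candidates are the $M^2$ points of that curve with abscissae

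$$g_v+\frac1{4N}+\frac{i}{12NM^2},\qquad i=1,\dots,M^2.$$

The points placed so far span fewer than $M^2/2$ lines. Each of these lines meets the curve, which is a parabola, at most twice. So some candidate lies on none of them, and we take the first such candidate. At the end, each chain is numbered from left to right. This takes polynomial time. After scaling by $20N^3(12NM^2)^2$, all coordinates are integers bounded by a polynomial in $n$.
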